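\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\CA{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\CH{\mathcal H}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CS{\mathcal S}
\newcommand\CT{\mathcal T}
\newcommand\CU{\mathcal U}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\R{\mathbb R}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
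\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectra of rational Nevanlinna operator functions]{Rational Nevanlinna operator functions: optimal eigenvalue estimates and a description of all spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator functions $A-\la-\sum_\ell\Gamma_\ell/(c_\ell-\la)$ that model photonic crystals made of Lorentz materials. Engstr\"om, Langer and Tretter proved min-max principles for their eigenvalues, and two-sided estimates if there is one pole. We determine the index shifts in these principles exactly. For any number of poles, we find the best two-sided estimates in terms of the spectra of $A$ and the $\Gamma_\ell$. Our main theorem gives necessary and sufficient conditions for a family of sequences to be the min-max values of such a function with prescribed $A$, prescribed poles and form-compact $\Gamma_\ell$. No summability or separation of spectra is assumed. The proof rests on an operator version of Vieta's formula. As an application we characterize the Lorentz poles above which there is a band gap.
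\end{abstract}

\maketitle

\section{Introduction}

A lossless dispersive medium responds to an electromagnetic field through a Nevanlinna function of the squared frequency $\la$. For Lorentz materials this function is rational, and the transverse magnetic modes of a photonic crystal are the eigenvectors of an operator function
\begin{equation}\label{S}
\CS(\la)=A-\la-\sum_{\ell=1}^L\frac{\Gamma_\ell}{c_\ell-\la},\qquad c_1<\dots<c_L .
\end{equation}
Here $A$ is self-adjoint and bounded from below with compact resolvent, and the coefficients $\Gamma_\ell$, which we call residues, are non-negative. The poles cut the spectrum of $\CS$ into $L+1$ sequences, and one would like to locate these using only the spectra of the coefficients.

For bounded residues, Engstr\"om, Langer and Tretter \cite[Theorems 3.9, 4.6]{ELT} showed that the eigenvalues in the $\ell$-th interval are min-max values $\mu_{\ell,j}$ of a Rayleigh functional, up to an index shift which they bounded from above. They built on \cite{EL}; see \cite{KLT,LS} and the survey \cite{LV} for related principles. For $L=1$ they deduced two-sided estimates \cite[Theorem 3.13]{ELT}, and they pointed out that the argument, which solves a quadratic equation, does not readily extend to several poles.

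In this paper we determine the index shifts (Theorem~\ref{thm:minmax}) and, for every $L$, the exact infimum and supremum of each $\mu_{\ell,j}$ when $A$ and the $\Gamma_\ell$ are known up to unitary equivalence (Theorem~\ref{thm:est}). We then ask how the eigenvalues depend on one another. For a scalar function \eqref{S} the sum of the zeros is $A+\sum c_\ell$. We prove that this formula of Vieta survives for operators and is the \emph{only} constraint: the numbers $\mu_{\ell,j}$ occur if and only if there are compact $K_\ell\ge0$ with eigenvalues $c_\ell-\mu_{\ell,j}$ such that $A+K_1+\dots+K_L$ has the eigenvalues $\mu_{L+1,j}$ (Theorem~\ref{thm:vieta}). Here the residues need only be form-compact relative to $A$.

Our main result, Theorem~\ref{thm:main}, turns this into explicit conditions. If $\nu_j$ are the eigenvalues of $A$, then $\mu_{L+1,j}\ge\nu_j$ and
\[
\sum_{\ell=1}^{L+1}\sum_{j\in J_\ell}\mu_{\ell,j}\le\sum_{i\in I}\nu_i+|I|\sum_{\ell=1}^Lc_\ell
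\]
for all Horn tuples $(I;J_1,\dots,J_{L+1})$. These conditions are also sufficient if $\bigcup_j(\nu_j,\mu_{L+1,j})$ has infinite length. If the length is finite, one further explicit condition completes the list. The spectra that belong to \emph{bounded} residues satisfy no additional closed condition on finitely many eigenvalues. We single them out by an operator inequality for the $K_\ell$, but we do not have a numerical criterion for them.

We use the solution of Horn's problem \cite{Kl,KT,F} in the form given by Bercovici, Li and Timotin \cite{BLT}, who treated sums of compact operators. Horn's inequalities were applied to finite block matrices in \cite{LP} and to hyperbolic matrix polynomials in \cite{GR}. In infinite dimensions the difficulty is that finite dimensional solutions can lose part of their spectrum in the limit. We prevent this by deformations whose bounds do not depend on the dimension.

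Section~\ref{sec:frame} contains the variational principles and the results we quote on Hermitian matrices. The two-sided estimates are proved in Section~\ref{sec:est}, the Vieta theorem in Section~\ref{sec:vieta}, and the main theorem in Section~\ref{sec:all}. Section~\ref{sec:app} deals with band gaps.

The following notation is used throughout. Unless stated otherwise, $\CH$ is a separable Hilbert space of infinite dimension, and $uv^*:=(\cdot,v)u$. For a self-adjoint $T$ bounded from below, $\nu_1(T)\le\nu_2(T)\le\cdots$ are its classical min-max values. For bounded self-adjoint $K$ we put $s_j(K):=\max\{-\nu_j(-K),0\}$. If $K$ is compact, these are its positive eigenvalues in non-increasing order, padded with zeros. Sequences such as $\nu(T)$ and $s(K)$ are compared term by term. We write $\nu_j:=\nu_j(A)$ and fix a corresponding orthonormal basis of eigenvectors $e_j$. Finally, $E_n$ is the projection onto the span of $e_1,\dots,e_n$, and $A_0:=A-\nu_1+1$.

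\section{Operator theoretic framework}\label{sec:frame}

\subsection{Variational principles and index shifts}
Let $\fa$ be the form of $A$ on $V:=\dom A_0^{1/2}$. We allow the residues to be \emph{form-compact}, that is, to be given by forms
\[
\fg_\ell[u]=(G_\ell A_0^{1/2}u,A_0^{1/2}u),\quad u\in V,\qquad G_\ell\ge0\ \text{compact}.
\]
This includes all bounded $\Gamma_\ell\ge0$. The $\fg_\ell$ are weakly sequentially continuous on $V$ and have $\fa$-bound zero. Hence, for real $\la$ other than the poles,
\[
\fs(\la)[u]:=\fa[u]-\la\|u\|^2-\sum_{\ell=1}^L\frac{\fg_\ell[u]}{c_\ell-\la}
\]
is the form of a self-adjoint operator $\CS(\la)$ with compact resolvent. We call $A$ the \emph{linear part} of $\CS$ and set $c_0:=-\infty$, $c_{L+1}:=+\infty$.

For $a\in\R$ and $g_k\ge0$ let $\varphi(\la)=a-\la-\sum_kg_k/(c_k-\la)$. The polynomial $\varphi(\la)\prod_k(c_k-\la)$ has $L+1$ zeros
\[
z_\ell(a;g_1,\dots,g_L)\in[c_{\ell-1},c_\ell],\qquad \ell=1,\dots,L+1,
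\]
and $\varphi(\la)$ has the sign of $z_\ell-\la$ on $(c_{\ell-1},c_\ell)$. The \emph{min-max values} of $\CS$ are
\[
\mu_{\ell,j}:=\inf_{\substack{\CL\subset V\\ \dim\CL=j}}\ \max_{\substack{u\in\CL\\ \|u\|=1}}z_\ell\big(\fa[u];\fg_1[u],\dots,\fg_L[u]\big).
\]
For $\la\in(c_{\ell-1},c_\ell)$ we have $\mu_{\ell,j}<\la$ exactly if $\fs(\la)$ is negative definite on some $j$-dimensional subspace. Since $\nu_j(\CS(\cdot))$ is continuous and strictly decreasing on this interval,
\begin{equation}\label{sign}
\sgn\nu_j(\CS(\la))=\sgn(\mu_{\ell,j}-\la),\qquad\la\in(c_{\ell-1},c_\ell).
\end{equation}
All this applies also if $\dim\CH=n<\infty$, with $j\le n$. For $1\le\ell\le L$ let $V_\ell:=\{u\in V:\fg_\ell[u]=0\}$ and
\[
\fr_\ell[u]:=\fa[u]-c_\ell\|u\|^2-\sum_{k\ne\ell}\frac{\fg_k[u]}{c_k-c_\ell}.
\]

Part i) of the next theorem is the principle of \cite{EL,ELT}. Part ii) replaces the estimates of \cite[Propositions 3.6, 4.1]{ELT} by equalities; for residues of finite rank compare \cite{V}.

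\begin{theorem}\label{thm:minmax}
Let $\CS$ have form-compact residues, and let $\kappa_\ell$ be the number of $j$ with $\mu_{\ell,j}=c_{\ell-1}$.
\begin{enumerate}
\item[\rm i)] We have $\mu_{\ell,j}\to c_\ell$ as $j\to\infty$. The eigenvalues $(\la_{\ell,j})_{j=1}^{n_\ell}$ of $\CS$ in $(c_{\ell-1},c_\ell)$, counted with multiplicities, are $\la_{\ell,j}=\mu_{\ell,j+\kappa_\ell}$.
\item[\rm ii)] Let $N_\ell^{\le}$ and $N_\ell^{<}$ be the maximal dimensions of subspaces of $V_\ell$ on which $\fr_\ell$ is non-positive and negative definite, respectively. Then $\kappa_1=0$ and
\[
\kappa_{\ell+1}=N_\ell^{\le},\qquad \kappa_\ell+n_\ell=\rank G_\ell+N_\ell^{<},\qquad\ell=1,\dots,L.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Claim i) follows from \eqref{sign} and $\nu_j(\CS(\la))\to\infty$. Further, $\kappa_1=0$ because $\CS(\la)>0$ for $\la$ near $-\infty$.

If $\fr_\ell\le0$ on a subspace of $V_\ell$, then $\fs(\la)$ is negative definite on it for all $\la\in(c_\ell,c_{\ell+1})$. Thus $\kappa_{\ell+1}\ge N_\ell^\le$. Conversely, let $\la_n\searrow c_\ell$ and let $\fs(\la_n)$ be negative definite on a subspace $\CL_n$ of dimension $\kappa_{\ell+1}$. The unit vectors $u\in\CL_n$ are uniformly bounded in $V$, and $\fg_\ell[u]=O(\la_n-c_\ell)$. Along a subsequence, orthonormal bases of the $\CL_n$ converge weakly in $V$ and in norm in $\CH$. The limits span a subspace of $V_\ell$ of dimension $\kappa_{\ell+1}$, on which $\fr_\ell\le0$ by lower semicontinuity.

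Finally, $\fs(\la)$ is negative definite on a finite dimensional $\CL$ for some $\la\in(c_{\ell-1},c_\ell)$ if and only if $\fr_\ell$ is negative definite on $\CL\cap V_\ell$. One direction is monotonicity. For the other let $\la\nearrow c_\ell$ and use the compactness of the unit sphere of $\CL$. As $V_\ell$ has codimension $\rank G_\ell$ in $V$, the last formula follows.
\end{proof}

\begin{lemma}\label{lem:conv}
\begin{enumerate}
\item[\rm i)] Let $G_\ell^{(n)}\to G_\ell$ in norm. Then the min-max values of the corresponding functions $\CS_n$, and those of the compressions of $\CS_n$ to $E_n\CH$, tend to those of $\CS$.
\item[\rm ii)] Let bounded self-adjoint operators $K_n$ tend weakly to $K$. Then $\nu_j(A+K_n)\to\nu_j(A+K)$ and $s_j(K)\le\liminf s_j(K_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In ii), $A_0^{-1/2}K_nA_0^{-1/2}$ converges in norm. So in both cases the forms differ from their limit by at most $o(1)\|A_0^{1/2}u\|^2$. Now use the classical min-max principle, the density of $\bigcup E_n\CH$ in $V$, and \eqref{sign}. By its definition, $s_j$ is a supremum of weakly continuous functions.
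\end{proof}

\subsection{Horn tuples}
To a set $I=\{i_1<\dots<i_r\}$ belongs the partition $(i_r-r,\dots,i_1-1)$. Let $\CT_n$ be the set of all tuples $(I;J_1,\dots,J_{L+1})$ of subsets of $\{1,\dots,n\}$, of a common cardinality $r\in\{0,\dots,n\}$, such that the Schur function of $I$ occurs in the product of the Schur functions of the $J_k$. The elements of $\CT:=\bigcup_n\CT_n$ are the \emph{Horn tuples}. For $r=1$ the condition reads $i-1=\sum_k(j_k-1)$. For tuples in $\CT_n$, complements are taken in $\{1,\dots,n\}$.

We quote \cite[Theorem~2.1, Proposition~3.2]{BLT}, applied to the negatives of the matrices.

\begin{proposition}\label{prop:horn}
For non-decreasing vectors $\al,\beta_1,\dots,\beta_{L+1}\in\R^n$ consider the following two systems, in which the tuple runs through $\CT_n$:
\[
{\rm(D)}\quad\sum_k\sum_{j\in J_k}\beta_{k,j}\le\sum_{i\in I}\al_i,\qquad\qquad
{\rm(R)}\quad\sum_k\sum_{j\notin J_k}\beta_{k,j}\ge\sum_{i\notin I}\al_i .
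\]
\begin{enumerate}
\item[\rm i)] If $Z_0=Z_1+\dots+Z_{L+1}$ are Hermitian $n\times n$ matrices, then $\al=\nu(Z_0)$ and $\beta_k=\nu(Z_k)$ satisfy {\rm(D)} and {\rm(R)}.
\item[\rm ii)] If $\al',\beta_k'$ satisfy {\rm(D)} and $\al'',\beta_k''$ satisfy {\rm(R)}, then there are Hermitian matrices $Z_0=Z_1+\dots+Z_{L+1}$ such that, term by term, $\nu(Z_0)$ lies between $\al'$ and $\al''$, and $\nu(Z_k)$ lies between $\beta_k'$ and $\beta_k''$.
\end{enumerate}
\end{proposition}

\section{Multi-pole case: optimal two-sided estimates}\label{sec:est}

In this section the residues are bounded. We count their eigenvalues from both ends,
\[
\ga^-_{k,i}:=\nu_i(\Gamma_k),\qquad\ga^+_{k,i}:=s_i(\Gamma_k),
\]
and write $\langle x\rangle_J$ for the mean of a sequence $x$ over a finite set $J$. Letting $h=(I;J_1,\dots,J_{L+1})$ run through Horn tuples of non-empty sets, we define
\begin{align*}
\mu^-_{\ell,j}&:=\max_{h\in\CT_j}z_\ell\big(\langle\nu\rangle_{J_{L+1}};
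\langle\ga_1^-\rangle_{J_1},\dots,\langle\ga_{\ell-1}^-\rangle_{J_{\ell-1}},
\langle\ga_\ell^+\rangle_{J_\ell},\dots,\langle\ga_L^+\rangle_{J_L}\big),\\
\mu^+_{\ell,j}&:=\inf_{h\in\CT}z_\ell\big(\langle\nu\rangle_{I+j-1};
\langle\ga_1^+\rangle_{J_1},\dots,\langle\ga_{\ell-1}^+\rangle_{J_{\ell-1}},
\langle\ga_\ell^-\rangle_{J_\ell},\dots,\langle\ga_L^-\rangle_{J_L}\big).
\end{align*}

\begin{theorem}\label{thm:est}
Let $\Gamma_1,\dots,\Gamma_L\ge0$ be bounded. Then
\[
\mu^-_{\ell,j}\le\mu_{\ell,j}\le\mu^+_{\ell,j},\qquad\ell=1,\dots,L+1,\quad j=1,2,\dots
\]
Both bounds are optimal for every choice of the coefficients: they are the infimum and the supremum of $\mu_{\ell,j}$ when each $\Gamma_k$ is replaced by an arbitrary unitarily equivalent operator.
\end{theorem}

\begin{proof}
Let $\la\in(c_{\ell-1},c_\ell)$ and $D_k:=\Gamma_k/(\la-c_k)$, so that $\CS(\la)=A-\la+\sum D_k$. The scalar functions whose zeros define $\mu^\pm_{\ell,j}$ are
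\[
\varphi_h^-(\la)=\langle\nu\rangle_{J_{L+1}}-\la+\sum_k\langle\nu(D_k)\rangle_{J_k},\quad
\varphi_h^+(\la)=\langle\nu\rangle_{I+j-1}-\la-\sum_k\langle\nu(-D_k)\rangle_{J_k}.
\]
Compress $\CS(\la)=\sum D_k+(A-\la)$ to the span of its first $j$ eigenvectors. Compression does not lower min-max values, so Proposition~\ref{prop:horn}~i) gives $\varphi_h^-(\la)\le\nu_j(\CS(\la))$ for $h\in\CT_j$.

For $h\in\CT_n$ compress $A-\la=\sum(-D_k)+\CS(\la)$ to an $n$-dimensional subspace of $E_{n+j-1}\CH$ orthogonal to the first $j-1$ eigenvectors of $\CS(\la)$. There $\CS(\la)\ge\nu_j(\CS(\la))$, and the $i$-th eigenvalue of $A$ is at most $\nu_{i+j-1}$. This gives $\nu_j(\CS(\la))\le\varphi_h^+(\la)$. The estimates now follow from \eqref{sign}.

For optimality we use the following remark. Let $D$ be bounded and self-adjoint, and let $Z$ be Hermitian on an $n$-dimensional subspace with eigenvalues $\nu_1(D),\dots,\nu_n(D)$. Then $Z$ is a limit of compressions of operators unitarily equivalent to $D$. Indeed, it suffices to map orthonormal approximate eigenvectors of $D$ to the eigenvectors of $Z$.

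Let $\mu^-_{\ell,j}<\la<c_\ell$. Then there is $\eta>0$ with $\varphi_h^-(\la)\le-\eta$ for all $h\in\CT_j$. Apply Proposition~\ref{prop:horn}~ii) with $n=j$, with $\al'$ constant equal to $-\eta$, and with $\al''$ a very negative constant. It yields matrices $Z_k$ on $E_j\CH$ with the eigenvalues $\nu_1(D_k),\dots,\nu_j(D_k)$ such that $A-\la+\sum_{k\le L} Z_k\le-\eta$ there. After suitable unitary conjugations of the $\Gamma_k$, the form $\fs(\la)$ is therefore negative definite on $E_j\CH$, that is, $\mu_{\ell,j}<\la$.

Let $c_{\ell-1}<\la<\la+\eta<\mu^+_{\ell,j}$. Then $\varphi_h^+(\la)\ge\eta$ for all $h\in\CT$. Let $\CL$ be the span of $e_j,\dots,e_{j+n-1}$. Apply Proposition~\ref{prop:horn}~ii) with $\beta'_{L+1}$ constant equal to $\eta$ and $\beta''_{L+1}$ a very large constant. It yields $Z_k$ on $\CL$ with the eigenvalues $\nu_1(-D_k),\dots,\nu_n(-D_k)$ such that $A-\la-\sum_{k\le L} Z_k\ge\eta$. So after unitary conjugations $\fs(\la)\ge\eta/2$ on $\CL$. With $b:=\sum\|D_k\|$ we obtain, for $u\in\CL$ and $v\in V$ orthogonal to $E_{j+n-1}\CH$,
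\[
\fs(\la)[u+v]\ge\tfrac\eta2\|u\|^2-2b\|u\|\,\|v\|+(\nu_{j+n}-\la-b)\|v\|^2 .
\]
For large $n$ this is positive definite. Hence $\nu_j(\CS(\la))>0$ and $\mu_{\ell,j}>\la$.
\end{proof}

The two tuples $(\{j\};\{1\},\dots,\{1\},\{j\})$ and $(\{1\};\{1\},\dots,\{1\})$ give the following simple bounds. For $L=1$ they are those of \cite[Theorem~3.13]{ELT}.

\begin{corollary}\label{cor:est}
With $g_k^-:=\min\sigma(\Gamma_k)$ and $g_k^+:=\|\Gamma_k\|$,
\[
z_\ell(\nu_j;g_1^-,\dots,g_{\ell-1}^-,g_\ell^+,\dots,g_L^+)\le\mu_{\ell,j}\le
z_\ell(\nu_j;g_1^+,\dots,g_{\ell-1}^+,g_\ell^-,\dots,g_L^-).
\]
\end{corollary}

\begin{remark}
For several poles, tuples with $r>1$ cannot be omitted. Let $\nu_i=i-1$, $c_1=0$, $c_2=1$, and let $\Gamma_1,\Gamma_2$ have rank one and norms $3/2$, $1/2$. For $\ell=3$ and $j=1$, all tuples with $r=1$ have $\varphi_h^+(3/2)\ge1/2$. The tuple all of whose sets are $\{1,2\}$ has $\varphi_h^+(3/2)=0$ and gives $\mu_{3,1}\le3/2$.
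\end{remark}

\section{Multi-pole case: a Vieta theorem}\label{sec:vieta}

We call a family of real numbers $\mu_{\ell,j}\in[c_{\ell-1},c_\ell]$ \emph{admissible} if it is non-decreasing in $j$ and, in case $\dim\CH=\infty$, if $\mu_{\ell,j}\to c_\ell$ as $j\to\infty$. We associate with it the sequences
\[
q_\ell:=(c_\ell-\mu_{\ell,j})_j\quad(\ell=1,\dots,L),\qquad\rho:=(\mu_{L+1,j})_j ,
\]
and we fix a number $d>c_L-\mu_{1,1}$. After a shift of $\la$ we may assume in this section that $c_L=0$.

\subsection{Matrix functions}
Let $\dim\CH=n<\infty$ and $C:=\operatorname{diag}(c_1,\dots,c_L)$ in $\wh\CH:=\CH^L$. For $B=(B_1\,\dots\,B_L):\wh\CH\to\CH$ put
\[
\CA_t:=\begin{pmatrix}A&B\\B^*&C-t\end{pmatrix}.
\]
The Schur complement of $\CA_0-\la$ is $\CS(\la)$ with $\Gamma_\ell=B_\ell B_\ell^*$. For $\la\in(c_{\ell-1},c_\ell)$ the matrix $\CA_0-\la$ thus has $(\ell-1)n$ more negative eigenvalues than $\CS(\la)$. By \eqref{sign}, the min-max values of $\CS$ are exactly the eigenvalues of $\CA_0$.

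A \emph{weight} is a matrix $F$ that commutes with $A$ and vanishes on the spectral subspace of $A$ for $(-\infty,2d)$. In products with a weight, powers of $A+t$ are taken on the complementary subspace.

\begin{lemma}\label{lem:flow}
Let an admissible family be given, and let $\xi\in\R^{Ln}$ list the $\mu_{\ell,j}$ with $\ell\le L$ in non-decreasing order. The following are equivalent:
\begin{enumerate}
\item[\rm i)] there is $B$ with $\nu(\CA_0)=(\xi,\rho)$;
\item[\rm ii)] there is $T:\wh\CH\to\CH$ with $\nu(C-T^*T)=\xi$ and $\nu(A+TT^*)=\rho$.
\end{enumerate}
Given one of $B$ and $T$, the other can be chosen so that for all weights $F$
\begin{equation}\label{compare}
\tfrac13\|FT\|\le\|FA^{-1/2}B\|\le3\|FT\|.
\end{equation}
\end{lemma}

\begin{proof}
We move the poles to $-\infty$ in such a way that the lower $Ln$ eigenvalues follow them and the upper $n$ eigenvalues stay fixed.

\emph{Step 1: the deformation.} The lower $Ln$ eigenvalues of $\CA_t$ are at most $-t$. Consider the open set of pairs $(t,B)$ for which the upper $n$ exceed $-t$. There the upper spectral subspace meets $\wh\CH$ trivially. Hence the lower and upper spectral subspaces are
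\[
\{(Xy,y):y\in\wh\CH\}\quad\text{and}\quad\{(u,-X^*u):u\in\CH\},
\]
with an angular operator $X$ (comp.\ \cite{AL}) that depends smoothly on $(t,B)$. Let $B=B(t)$ solve
\begin{equation}\label{ode}
\dot B=-\tfrac12X .
\end{equation}
The form of $\dot\CA_t$ has the value $-\|Xy\|^2-\|y\|^2$ at $(Xy,y)$ and the value $0$ at $(u,-X^*u)$. So $\dot\CA_t$ compresses to $-1$ on the lower subspace and to $0$ on the upper one. Differentiating power sums, we see that the lower eigenvalues of $\CA_t+t$ and the upper eigenvalues of $\CA_t$ are constant. Suppose that the former lie in $[-d,0]$ and the latter in $[0,\infty)$. Then $B$ is bounded on bounded intervals, and the solution exists for all $t>0$.

\emph{Step 2: the estimate.} Put $W:=(1+X^*X)^{-1/2}$. The map $y\mapsto(XWy,Wy)$ is an isometry onto the lower subspace. It carries the restriction of $\CA_t+t$ to a Hermitian matrix $Z$ with $\|Z\|\le d$, and
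\begin{equation}\label{ricc}
(A+t)XW+BW=XWZ .
\end{equation}
The projection of $(0,y)$ onto the lower subspace has norm $\|Wy\|$. Therefore
\[
0\ge(Cy,y)\ge t\big(\|y\|^2-\|Wy\|^2\big)-d\|Wy\|^2,
\]
that is, $\|W^{-1}\|^2\le1+d/t$. Let $Y:=F(A+t)^{-1/2}B$ and $\Xi:=F(A+t)^{1/2}XW$. By \eqref{ricc}, $\Xi+YW=(A+t)^{-1}\Xi Z$, whence $\|\Xi\|\le2\|Y\|$. By \eqref{ode} and \eqref{ricc},
\[
\dot Y=-\tfrac12F(A+t)^{-3/2}\big(B+(A+t)X\big)=-\tfrac12(A+t)^{-2}\,\Xi ZW^{-1}.
\]
Thus $\|\dot Y\|\le d(2d+t)^{-2}(1+d/t)^{1/2}\|Y\|$. The integral of this coefficient over $(0,\infty)$ is at most $\frac12+\frac{\pi}{4\sqrt2}<\log3$. So $\|Y(t)\|\le3\|Y(t')\|$ for all $t,t'>0$.

\emph{Step 3: the limit.} Suppose that $t\to\infty$ and $B/\sqrt t\to T$. Then $Y\to FT$ and, locally uniformly in $\la\in\mathbb C$,
\[
A-\la+B(t+\la-C)^{-1}B^*\to A+TT^*-\la,\quad
C-\la-B^*(A+t-\la)^{-1}B\to C-T^*T-\la .
\]
The left-hand sides are Schur complements of $\CA_t-\la$ and $\CA_t+t-\la$. By Hurwitz's theorem, the upper eigenvalues of $\CA_t$ tend to $\nu(A+TT^*)$ and the lower eigenvalues of $\CA_t+t$ tend to $\nu(C-T^*T)$.

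Assume i). If $B_L$ is invertible, then $\rho_1>0$ and we can start \eqref{ode} at $t=0$. From $\CA_t+t+d\ge0$ we get $BB^*\le d(A+t+d)$. Hence $B/\sqrt t$ has a limit point $T$ as $t\to\infty$, and $T$ satisfies ii) and \eqref{compare}. The general case follows by approximating $B_L$ by invertible matrices and taking a limit point of the resulting $T$.

Assume ii). Start \eqref{ode} at a large time $\tau$ with $B=T(\tau-C)^{1/2}$. The Schur complement of $\CA_\tau$ is $A+TT^*\ge0$, so the upper eigenvalues are non-negative. The conserved eigenvalues tend to $(\xi,\rho)$ as $\tau\to\infty$, so Steps 1 and 2 apply. Take a limit point of $B(t)$ as $t\to0$, and then a limit point of these as $\tau\to\infty$. It satisfies i) and \eqref{compare}.
\end{proof}

\begin{proposition}\label{prop:vieta}
Let $\dim\CH<\infty$. An admissible family consists of the min-max values of a function \eqref{S} with linear part $A$ if and only if there are $K_\ell\ge0$ with
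\begin{equation}\label{vieta}
s(K_\ell)=q_\ell\quad(\ell=1,\dots,L),\qquad\nu(A+K_1+\dots+K_L)=\rho .
\end{equation}
Given the $\Gamma_\ell$ or the $K_\ell$, the others can be chosen so that $\Gamma:=\sum\Gamma_\ell$ and $K:=\sum K_\ell$ satisfy, for all weights $F$,
\begin{equation}\label{compare2}
\tfrac19\|FKF^*\|\le\|FA^{-1/2}\Gamma A^{-1/2}F^*\|\le9\|FKF^*\|.
\end{equation}
\end{proposition}

\begin{proof}
We prove the equivalence by induction on $L$, the case $L=0$ being trivial. By Lemma~\ref{lem:flow} it suffices to show that the matrices $TT^*$ with $T$ as in ii) are precisely the sums $K$ in \eqref{vieta}. This also gives \eqref{compare2}.

For $T=(T_1\,\dots\,T_L)$ and $K=TT^*$, Sylvester's determinant identity gives
\[
\det(C-T^*T-\la)=\det\CS'(\la)\prod_{\ell<L}(c_\ell-\la)^n,\qquad
\CS'(\la):=-K-\la-\sum_{\ell<L}\frac{|c_\ell|\,T_\ell T_\ell^*}{c_\ell-\la}.
\]
So $\nu(C-T^*T)=\xi$ means that $\CS'$, which has $L-1$ poles and linear part $-K$, has the min-max values $\mu_{\ell,j}$, $\ell\le L$. In this case the induction hypothesis provides $K_1,\dots,K_{L-1}$ such that $-K+\sum_{\ell<L}K_\ell$ has the eigenvalues $\mu_{L,j}$. Then $K_L:=K-\sum_{\ell<L}K_\ell$ completes \eqref{vieta}.

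Conversely, assume \eqref{vieta}. Then $-K+\sum_{\ell<L}K_\ell=-K_L$ has the eigenvalues $\mu_{L,j}$. The induction hypothesis provides $T_1,\dots,T_{L-1}$ for which $\CS'$ has the required min-max values. Since $\mu_{L,n}\le0$, \eqref{sign} shows that $-\CS'(0)=K-\sum_{\ell<L}T_\ell T_\ell^*\ge0$. Let $T_L$ be its square root. Then $TT^*=K$.
\end{proof}

For matrices, the bare equivalence is closely related to \cite{LP} and the Littlewood--Richardson rule. It is the estimate \eqref{compare2} that carries it over to operators.

\subsection{Operator functions}
From now on $\dim\CH=\infty$ again. We use the following consequence of the Cauchy--Schwarz inequality. A bounded family of non-negative operators $K$ is relatively norm compact if its \emph{tails} $\|(1-E_m)K(1-E_m)\|$ tend to $0$ uniformly as $m\to\infty$.

\begin{theorem}\label{thm:vieta}
An admissible family consists of the min-max values of a function $\CS$ with linear part $A$ and form-compact residues if and only if there are compact operators $K_\ell\ge0$ with \eqref{vieta}. The residues can be chosen bounded if and only if the $K_\ell$ can be chosen with $K_\ell\le{\rm const}\cdot A_0^{-1}$.
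\end{theorem}

\begin{proof}
Fix $m_0$ with $\nu_{m_0+1}\ge2d$. Matrices on $E_n\CH$ are extended by zero.

Given $\CS$, compress it to $E_n\CH$. The min-max values do not decrease, so the same $d$ serves for all $n$, and they converge by Lemma~\ref{lem:conv}. Proposition~\ref{prop:vieta} gives $K_\ell^{(n)}$ of norm at most $d$. By \eqref{compare2} with $F=E_n-E_m$, $m\ge m_0$, their tails are bounded by a constant times the tails of $\sum G_\ell$. So a subsequence converges in norm, and the limits satisfy \eqref{vieta}.

Given the $K_\ell$, compress them and $A$ to $E_n\CH$. Through \eqref{vieta} this defines admissible families $\mu^{(n)}_{\ell,j}\ge\mu_{\ell,j}$ which tend to $\mu_{\ell,j}$. Proposition~\ref{prop:vieta} gives functions $\CS_n$ with residues $\Gamma_\ell^{(n)}$. Since $\CS_n(-d)\ge0$, we have $\Gamma^{(n)}\le d(A+d)$. Hence the operators $G_\ell^{(n)}=A_0^{-1/2}\Gamma_\ell^{(n)}A_0^{-1/2}$ are uniformly bounded. By \eqref{compare2} their tails are bounded by a constant times those of $K$. A subsequence converges in norm, and Lemma~\ref{lem:conv} applies.

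For the last claim use \eqref{compare2} with $F=A^{1/2}(E_n-E_{m_0})$. In both constructions it shows that $\Gamma^{(n)}$ is uniformly bounded if and only if $A_0^{1/2}K^{(n)}A_0^{1/2}$ is, because the compressions of both to $E_{m_0}\CH$ are uniformly bounded. These bounds pass to the limit.
\end{proof}

If $K\ge0$ is compact and $\Pi_n$ projects onto the first $n$ eigenvectors of $A+K$, then $\tr\Pi_nK\le\sum_{j\le n}(\nu_j(A+K)-\nu_j)\le\tr E_nK$. Hence
\begin{equation}\label{trace}
\sum_j\big(\nu_j(A+K)-\nu_j\big)=\tr K\in[0,\infty].
\end{equation}
In particular, the min-max values of $\CS$ satisfy the trace formula
\begin{equation}\label{trace2}
\sum_j(\mu_{L+1,j}-\nu_j)=\sum_{\ell=1}^L\sum_j(c_\ell-\mu_{\ell,j}).
\end{equation}

\section{Multi-pole case: description of all spectra}\label{sec:all}

It remains to decide when \eqref{vieta} can be solved. Let $\rho$ be non-decreasing and let $q_1,\dots,q_L$ be non-increasing null sequences. The basic condition is
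\begin{equation}\tag{H}
\rho\ge\nu,\qquad\sum_{j\in J_{L+1}}\rho_j-\sum_{i\in I}\nu_i\le\sum_{\ell=1}^L\sum_{j\in J_\ell}q_{\ell,j}\quad\text{for all tuples in }\CT .
\end{equation}
If $\rho\ge\nu$, let $\eps_n$ be the least $\eps\ge0$ such that
\[
\sum_{\ell=1}^L\sum_{j\notin J_\ell}(q_{\ell,j}-\eps)_+\le\sum_{j\notin J_{L+1}}\rho_j-\sum_{i\notin I}\nu_i\quad\text{for all tuples in }\CT_n .
\]
It exists because the right-hand sides are non-negative, by Proposition~\ref{prop:horn}~i) with $Z_1=\dots=Z_L=0$. Finally, let $|\Omega|$ be the Lebesgue measure of
\[
\Omega:=\bigcup_j(\nu_j,\rho_j).
\]

\subsection{Necessary conditions and the case $|\Omega|<\infty$}

\begin{lemma}\label{lem:weak}
\begin{enumerate}
\item[\rm i)] If $K_\ell$ are compact and self-adjoint, $s(K_\ell)\le q_\ell$ and $\nu\le\rho\le\nu(A+\sum K_\ell)$, then {\rm(H)} holds.
\item[\rm ii)] If compact $K_\ell\ge0$ satisfy \eqref{vieta}, then $\eps_n\to0$.
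\item[\rm iii)] If {\rm(H)} holds, there are compact $K_\ell\ge0$ with $s(K_\ell)\le q_\ell$ and $\nu(A+\sum K_\ell)=\rho$. If also $|\Omega|<\infty$ and $\eps_n\to0$, they can be chosen with $s(K_\ell)=q_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\sum(-K_\ell)+P$. For i), compress this identity to $E_n\CH$ and use (D). For ii), compress it by the projection $\Pi_n$ onto the first $n$ eigenvectors of $P$ and use (R). This gives $\eps_n\le\max_\ell\|K_\ell-\Pi_nK_\ell\Pi_n\|\to0$.

iii) Apply Proposition~\ref{prop:horn}~ii) to the first $n$ terms of
\[
\al'=\al''=\nu,\quad\beta'_{L+1}=\beta''_{L+1}=\rho,\quad\beta_\ell'=-q_\ell,\quad\beta_\ell''=-(q_\ell-\eps_n)_+ .
\]
We obtain $K_\ell^{(n)}\ge0$ on $E_n\CH$ with $q_{\ell,j}-\eps_n\le s_j(K_\ell^{(n)})\le q_{\ell,j}$ for $j\le n$. With $K^{(n)}:=\sum K_\ell^{(n)}$, the matrix $A+K^{(n)}$ has the eigenvalues $\rho_1,\dots,\rho_n$. Weak limit points prove the first claim, by Lemma~\ref{lem:conv}.

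For $m<n$ compress $K^{(n)}$ to $(E_n-E_m)\CH$, and let $v$ be an eigenvector for the largest eigenvalue, normalized so that this eigenvalue is $\|v\|^2$. On that space the eigenvalues $\nu'_{m+1}\le\dots\le\nu'_n$ of $A+vv^*$ interlace the $\nu_j$, and $\nu_j\le\nu_j'\le\rho_j$. Thus the intervals $(\nu_j,\nu_j')$ are disjoint subsets of $\Omega$, and
\begin{equation}\label{tail}
\|v\|^2=\sum_{m<j\le n}(\nu_j'-\nu_j)\le|\Omega\cap(\nu_{m+1},\infty)|.
\end{equation}
If $|\Omega|<\infty$, the tails of the $K_\ell^{(n)}$ therefore tend to $0$ uniformly. Then the weak limits are norm limits, which proves the second claim.
\end{proof}

\subsection{The case $|\Omega|=\infty$}
Here the weak limits may have smaller eigenvalues than required, and we show that the loss can always be repaired. This is an analogue of the non-summable case of the Schur--Horn theorem of Kaftal and Weiss \cite{KW}. The first step is to lower distant eigenvalues of $A+TT^*$ without enlarging $T$.

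\begin{lemma}\label{lem:lower}
Let $T$ be compact in $\CH$ and $\rho^\circ:=\nu(A+TT^*)$. Let $\rho'$ be non-decreasing with $\nu\le\rho'\le\rho^\circ$. Assume that $\rho_j'\ne\rho_j^\circ$ for only finitely many $j$, and that $\rho_j'\ge\al$ for these. Then there is $T'$ with $\nu(A+T'T'^*)=\rho'$, $T'^*T'\le T^*T$, and
\[
\|(T'-T)^*e_i\|\le\frac{\|T\|}{\al-\nu_i}\sum_j(\rho_j^\circ-\rho_j')\qquad\text{if }\nu_i<\al .
\]
\end{lemma}

\begin{proof}
Changing the terms one at a time from the left, we may assume that only the $j$-th term changes. We pass to limits as follows. If $T_n^*T_n\le Q_n$ with compact $Q_n\to Q$ in norm, then $T_n^*=Q_n^{1/2}C_n$ with contractions $C_n$. So along a subsequence $T_n^*$ converges strongly to some $T_\infty^*$. Then $T_\infty^*T_\infty\le Q$ and $T_nT_n^*\to T_\infty T_\infty^*$ weakly, and Lemma~\ref{lem:conv} applies.

In particular, there is a least $t_0\in[\rho_j',\rho_j^\circ]$ for which the claim holds with $t_0$ in place of $\rho_j'$, say with the operator $T_0$. Suppose that $t_0>\rho_j'$, and choose $t_1\in(\rho_j',t_0)$ with $[t_1,t_0)\cap\sigma(A)=\emptyset$. Note that $t_1$ exceeds $\nu_j$ and, if $j>1$, also $\rho^\circ_{j-1}$.

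We first push the $j$-th eigenvalue slightly below $t_0$. Let $\CL$ be spanned by the first $j$ eigenvectors of $A+T_0T_0^*$. Let $\mathcal N$ be the span of the $e_i$ with $\nu_i<t_0$, equipped with the inner product $t_0-\fa$. Since $\dim\mathcal N\ge j$, the orthogonal projection $E:\CL\to\mathcal N$ has a polar decomposition $U|E|$ with an isometry $U$. For $u\in\CL\setminus\{0\}$ and $\eps>0$,
\[
(\fa-t_0)[u+\eps Uu]=(\fa-t_0)[u]-2\eps(|E|u,u)-\eps^2\|u\|^2<-\|T_0^*u\|^2 .
\]
Extend $U$ by zero and put $T_\eps^*:=T_0^*(1+\eps U)^{-1}$ for small $\eps$. Then $t_1<\nu_j(A+T_\eps T_\eps^*)<t_0$. To make this eigenvalue simple, we replace $T_\eps$ by $(T_\eps\ \ \eps\Pi):\CH\oplus\CH\to\CH$, where $\Pi$ projects onto a hyperplane of its eigenspace.

Starting from this operator, we solve the equation
\[
\frac{dR}{dt}=\frac{\phi\,(R^*\phi)^*}{2\|R^*\phi\|^2}
\]
for decreasing $t$. Here $\phi$ is a unit eigenvector of $A+RR^*$ for the simple eigenvalue $\nu_j(A+RR^*)$. The derivative of $RR^*$ compresses to $1$ on $\phi$ and to $0$ on $\phi^\perp$. So we may take $t=\nu_j(A+RR^*)$, and the other eigenvalues stay fixed. Moreover, $\frac{d}{dt}R^*R\ge0$. Since $\|R\|\,\|R^*\phi\|\ge\|(A-t)\phi\|\ge\operatorname{dist}(t,\sigma(A))$, the solution exists down to $t=t_1$. From $(t-\nu_i)(\phi,e_i)=(R^*\phi,R^*e_i)$ we get
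\[
\Big\|\frac{dR^*}{dt}e_i\Big\|\le\frac{\|R\|}{2(\al-\nu_i)}\qquad\text{if }\nu_i<\al.
\]
As $\eps\to0$, a limit point of $R(t_1)$ vanishes on the second copy of $\CH$ and proves the claim for $t_1$. This contradicts the choice of $t_0$.
\end{proof}

We also need the classical description of rank one perturbations \cite{Kr}. Let $P$ be self-adjoint and bounded from below with compact resolvent and eigenprojections $\Pi_\la$. Let $\nu_j(P)\le\rho_j\le\nu_{j+1}(P)$ and $\sum(\rho_j-\nu_j(P))<\infty$. Then
\begin{equation}\label{krein}
\prod_j\frac{\rho_j-z}{\nu_j(P)-z}=1+\sum_{\la\in\sigma(P)}\frac{m_\la}{\la-z},\qquad m_\la\ge0,\quad\sum_\la m_\la=\sum_j(\rho_j-\nu_j(P)),
\end{equation}
and $\nu(P+vv^*)=\rho$ if and only if $\|\Pi_\la v\|^2=m_\la$ for all $\la$. Further, by Boole's identity, each of the two sets $\{\al\in\R:\pm((P-\al)^{-1}v,v)>1\}$ has measure $\|v\|^2$.

\begin{proposition}\label{prop:repair}
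Let $|\Omega|=\infty$ and let $q$ be a non-increasing null sequence. If there is a compact $K\ge0$ with $\nu(A+K)=\rho$ and $s(K)\le q$, then there is one with $\nu(A+K)=\rho$ and $s(K)=q$.
\end{proposition}

\begin{proof}
In this proof $q_j$ is the $j$-th term of $q$, and (H) refers to $L=1$. By \eqref{trace}, every such $K$ has infinite rank.

\emph{Step 1: the case that $s_j(K)<q_j$ for all $j$.} Let $\CK$ be the set of all $K$ as in the hypothesis with this property. Its weak closure $\overline\CK$ is compact and metrizable. By Lemma~\ref{lem:conv}, its elements satisfy $\nu(A+K)=\rho$ and $s(K)\le q$, and the sets
\[
\mathcal O_{k,\eps}:=\{K\in\overline\CK:s_j(K)>q_j-\eps\ \text{for }j\le k\}
\]
are open. We show that each $K\in\CK\cap\mathcal O_{k-1,\eps}$ is a weak limit of elements of $\CK\cap\mathcal O_{k,\eps}$. Then all $\mathcal O_{k,\eps}$ are dense, and Baire's theorem gives the claim.

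We may assume that $\theta:=q_k-\eps/2-s_k(K)>0$. Let $v$ be the $k$-th eigenvector of $K$, with $\|v\|^2=s_k(K)$, and put $T:=(K-vv^*)^{1/2}$ and $\rho^\circ:=\nu(A+TT^*)$. Then $T^*v=0$. With $\rho_0:=-\infty$, interlacing and \eqref{trace} give
\[
b_j:=\max\{\nu_j,\rho_{j-1}\}\le\rho_j^\circ\le\rho_j,\qquad\sum_j(\rho_j^\circ-b_j)=|\Omega|-\|v\|^2=\infty .
\]
So for every $n$ we can lower finitely many $\rho_j^\circ$ with $j>n$ by a total of $\theta$ without going below $b_j$. The resulting sequence $\rho^{(n)}$ still interlaces $\rho$. Lemma~\ref{lem:lower} gives $T_n$ with $\nu(A+T_nT_n^*)=\rho^{(n)}$, $T_n^*T_n\le T^*T$ and $T_n\to T$ weakly. The last two properties imply strong convergence and then, $T$ being compact, norm convergence.

By \eqref{krein} there are $v_n$ with $\|v_n\|^2=q_k-\eps/2$ such that
\[
K_n:=T_nT_n^*+v_nv_n^*
\]
satisfies $\nu(A+K_n)=\rho$. The products in \eqref{krein} for $A+T_nT_n^*$ tend to the product for $A+TT^*$, so each $m_\la$ converges. Each eigenprojection converges in norm. We can therefore choose the $v_n$ so that $v_n\to v$ weakly. Then $K_n\to K$ weakly and $T_n^*v_n\to T^*v=0$ in norm.

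The non-zero eigenvalues of $K_n$ are those of
\[
\begin{pmatrix}T_n^*T_n&T_n^*v_n\\ v_n^*T_n&\|v_n\|^2\end{pmatrix}\longrightarrow
\begin{pmatrix}T^*T&0\\0&q_k-\eps/2\end{pmatrix}.
\]
The first $k$ eigenvalues of the limit are a rearrangement of $s_1(K),\dots,s_{k-1}(K)$, $q_k-\eps/2$. Hence $q_j-\eps<s_j(K_n)<q_j$ for $j\le k$ and large $n$. For $j>k$,
\[
s_j(K_n)\le s_{j-1}(T_n^*T_n)\le s_{j-1}(T^*T)=s_j(K)<q_j .
\]
So $K_n\in\CK\cap\mathcal O_{k,\eps}$ for large $n$.

\emph{Step 2: splitting off the rigid eigenvalues.} Let $\CC$ be the convex set of non-increasing sequences $q'$ with $0\le q'\le q$ that satisfy (H). Call $k$ \emph{loose} if $q_k'<q_k$ for some $q'\in\CC$, and \emph{rigid} otherwise. Since $s(K)\in\CC$, we may assume that loose indices exist.

A countable convex combination gives $q'\in\CC$ with $q_k'<q_k$ for all loose $k$. Put $q'':=(q+q')/2\in\CC$. Then $q_k''\ne q_i$ for loose $k$ and rigid $i$. Otherwise $q_k'<q_i'$ and $q_k>q_i$, which would force both $k>i$ and $k<i$. By Lemma~\ref{lem:weak}~iii) we may assume that $s(K)\le q''$. Write $K=\sum s_k(K)u_ku_k^*$ with orthonormal $u_k$, and let $\CU$ be the closed span of the $u_i$ with rigid $i$. We claim:
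\begin{itemize}
\item[$(*)$] For each loose $k$ there is $\de_k>0$ such that, if $0<\de<\de_k$, $f\in\CH$ and $s(K+\de u_ku_k^*-\de ff^*)$ satisfies (H), then $f\perp\CU$.
\end{itemize}
Choose $\de_k<q_k-q_k''$ so that $[q_k'',q_k''+\de_k]$ contains no $q_i$ with rigid $i$, and put $\wh K:=\sum q_j''u_ju_j^*+\de u_ku_k^*$. Then
\[
s(K+\de u_ku_k^*-\de ff^*)\le s(\wh K-\de ff^*)\le q ,
\]
so the middle sequence lies in $\CC$ and equals $q_i$ at all rigid $i$. Thus subtracting $\de ff^*$ from $\wh K$ does not reduce the multiplicity of any of these eigenvalues. This is possible only if $f$ is orthogonal to their eigenspaces, which span $\CU$. So $(*)$ holds.

Let $P:=A+K$ and $f:=Uu_k$, where $U=\exp(it(P+\de u_ku_k^*))$, $t\in\R$. Then $P+\de u_ku_k^*-\de ff^*=UPU^*$. By Lemma~\ref{lem:weak}~i) and $(*)$, $f\perp\CU$. As $t$ varies, these vectors span a subspace which contains $u_k$ and reduces $P+\de u_ku_k^*$, hence also $P$. So the smallest subspace $\CH_2$ that reduces $P$ and contains all loose $u_k$ is orthogonal to $\CU$. It follows that $K\CH_2\subset\CH_2$. Thus $\CH_2$ and $\CH_1:=\CH_2^\perp$ reduce $K$ and $A$.

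On $\CH_1$ the non-zero eigenvalues of $K$ are the $q_i$ with rigid $i$. On $\CH_2$ they are the $s_k(K)<q_k$ with loose $k$. Let $\Omega_1$, $\Omega_2$ be defined like $\Omega$ for the restrictions of $A$ and $P$. A point $\al\notin\sigma(A)\cup\sigma(P)$ lies in $\Omega$ exactly if $A$ has more eigenvalues below $\al$ than $P$. Hence $\Omega=\Omega_1\cup\Omega_2$ up to a countable set. If $|\Omega_2|=\infty$, then Step 1, applied in $\CH_2$ to the $q_k$ with loose $k$, completes the proof.

\emph{Step 3: $|\Omega_2|<\infty$ is impossible.} Assume $|\Omega_2|<\infty$. Let $e:=u_k$ with $k$ loose and $T:=K^{1/2}$. For $\al\notin\sigma(A)\cup\sigma(P)$ put
\[
M:=1+T(A-\al)^{-1}T,\qquad\text{so that}\quad M^{-1}=1-T(P-\al)^{-1}T .
\]
By Boole's identity there are arbitrarily large such $\al\in\Omega_1\setminus\Omega_2$ with $(Me,e)\le2$ and $(M^{-1}e,e)\le2$. Since $\al\notin\Omega_2$, it is not an eigenvalue of $A+\tau K$ in $\CH_2$ for any $\tau\in[0,1]$, so $M$ is positive on $\CH_2$. Since $\al\in\Omega_1$, there are $\tau\in(0,1)$ and a unit vector $y\in\CH_1$ with $(A+\tau K)y=\al y$. Here $Ty\ne0$. Moreover, $(Ky,y)\to0$ as $\al\to\infty$, because $y\to0$ weakly.

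Put $b:=(1-\tau)/\tau$ and $x_2:=(M|_{\CH_2}+b)^{-1}e$. By Jensen's inequality,
\[
(Mx_2,x_2)\ge\big((M+2b+b^2M^{-1})e,e\big)^{-1}\ge\tau^2/2 .
\]
Choose $a>0$ with $a^2\tau(1-\tau)(Ky,y)=(Mx_2,x_2)$, and set
\[
x:=x_2-a\tau Ty,\qquad m:=Mx,\qquad v:=(A-\al)^{-1}Tx .
\]
The components of $v$ and $m$ in $\CH_1$ are $ay$ and $a(1-\tau)Ty$. Hence $(m,x)=0$ and $m+bx=e$. Further, $Tv=m-x$ and $(P-\al)v=Tm$, so $((P-\al)v,v)=\|m\|^2$.

Let $\beta:=2/\|v\|^2$, let $U:=1-\beta vv^*$ be the reflection along $v$, and put $\wt T:=T-\beta vm^*$. The preceding identities give
\[
A+\wt T\wt T^*=UPU,\qquad
\wt T^*\wt T=K+\beta(xm^*+mx^*)=K+\de ee^*-\de ff^*,
\]
where $f:=m-bx$ and
\[
\de:=\frac1{b\|v\|^2}\le\frac1{ba^2}\le2(Ky,y).
\]
For large $\al$, Lemma~\ref{lem:weak}~i) and $(*)$ imply $f\perp\CU$. But the component of $f$ in $\CH_1$ is $2a(1-\tau)Ty$, a non-zero vector of $\CU$. This is a contradiction.
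\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be self-adjoint and bounded from below with compact resolvent, and let $c_1<\dots<c_L$. A family $(\mu_{\ell,j})$ consists of the min-max values of a function \eqref{S} with form-compact residues if and only if it is admissible and
\begin{enumerate}
\item[\rm i)] $\mu_{L+1,j}\ge\nu_j$ for all $j$;
\item[\rm ii)] for every Horn tuple $(I;J_1,\dots,J_{L+1})$,
\[
\sum_{\ell=1}^{L+1}\sum_{j\in J_\ell}\mu_{\ell,j}\le\sum_{i\in I}\nu_i+|I|\sum_{\ell=1}^Lc_\ell\,;
\]
\item[\rm iii)] $\bigcup_j(\nu_j,\mu_{L+1,j})$ has infinite measure, or $\eps_n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions i) and ii) together are (H). By Theorems~\ref{thm:minmax} and~\ref{thm:vieta} we have to show that \eqref{vieta} is solvable exactly if (H) and iii) hold. Lemma~\ref{lem:weak} gives necessity, and sufficiency if $|\Omega|<\infty$.

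Let $|\Omega|=\infty$ and take $K_\ell'$ from Lemma~\ref{lem:weak}~iii). Choose compact $K_\ell''\ge K_\ell'\oplus0$ in $\CH\oplus\CH$ with $s(K_\ell'')=q_\ell$, and put $K'':=\sum K_\ell''$. Since $s(\sum K_\ell')\le s(K'')$, Proposition~\ref{prop:repair} gives $K\ge0$ with $\nu(A+K)=\rho$ and $s(K)=s(K'')$. So $K=UK''U^*$ for a partial isometry $U$ whose initial space is the closure of the range of $K''$. This space contains the ranges of all $K_\ell''$. Hence $K_\ell:=UK_\ell''U^*$ solves \eqref{vieta}.
\end{proof}

\begin{remark}
If the right-hand side of \eqref{trace2} is finite, then iii) may be replaced by \eqref{trace2}. Indeed, \eqref{trace} then forces $s(K_\ell)=q_\ell$ in Lemma~\ref{lem:weak}~iii). In general it may not. Let $L=1$, $c_1=0$, and let $A$ have the eigenvalues $m=1,2,\dots$ with multiplicities $2^m$. For $K_1=2^{-A}$ we have $|\Omega|=1$ and $\mu_{1,1}=-1/2$. If we change $\mu_{1,1}$ to $-2$, then i), ii) and \eqref{trace2} remain true. But the argument for \eqref{tail} shows that every solution of \eqref{vieta} has $\|K_1\|\le|\Omega|=1$.
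\end{remark}

The next corollary says that, also in the class considered in \cite{ELT}, conditions i) and ii) contain every non-strict inequality between finitely many min-max values that can be deduced from $A$ and the poles.

\begin{corollary}
An admissible family is a termwise limit of the min-max values of functions \eqref{S} with bounded residues if and only if it satisfies {\rm i)} and {\rm ii)}.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Conversely, take $K_\ell$ from Lemma~\ref{lem:weak}~iii) and put $P:=A+\sum K_\ell$. Let $D:=\sum_m m^{-1}\phi_m\phi_m^*$, where the $\phi_m$ are unit eigenvectors of $P$ whose eigenvalues are at least $1$ apart. For $0<\eps<1$ replace $\rho$ by $\nu(P+\eps D)$ and $q_1$ by $\max\{q_1,s(K_1+\eps D)\}$. The new family is admissible and differs from the old one by at most $\eps$. It satisfies (H) and $|\Omega|=\infty$, so it belongs to some $\CS$. Now replace $G_\ell$ by $E_nG_\ell E_n$ and use Lemma~\ref{lem:conv}.
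\end{proof}

\section{Application to photonic crystals}\label{sec:app}

Consider a periodic Lorentz permittivity
\[
\epsilon(x,\la)=a(x)+\sum_{\ell=1}^L\frac{b_\ell(x)}{c_\ell-\la},\qquad 0<c_1<\dots<c_L,
\]
with bounded measurable $a\ge{\rm const}>0$ and $b_\ell\ge0$ on the torus $\mathbb T^2$. The transverse magnetic Bloch waves with quasi-momentum $k\in[-\pi,\pi]^2$ are governed by the form
\[
\fs_k(\la)[u]=\int_{\mathbb T^2}\big(|(\nabla+ik)u|^2-\la\,\epsilon(x,\la)|u|^2\big)\,dx,\qquad u\in H^1(\mathbb T^2).
\]
In $L^2(\mathbb T^2,a\,dx)$ it defines a function \eqref{S} whose residues are the multiplications by $c_\ell b_\ell/a$; see \cite[Section~5]{ELT}. These have only essential spectrum, so the optimal bounds of Theorem~\ref{thm:est} reduce to those of Corollary~\ref{cor:est}.

There is a \emph{band gap above} $c_\ell$ if some interval $(c_\ell,c_\ell+\eta)$ contains no eigenvalue for any $k$. In \cite{ELT} this was guaranteed when all poles belong to one material and the linear part exceeds $c_{\ell+1}$ for every $k$. The exact index shift gives a criterion without such assumptions. Let $\omega_j(k)\in(-\infty,\infty]$ be the classical min-max values of the form
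\[
\int_{\mathbb T^2}\Big(|(\nabla+ik)u|^2-c_\ell\Big(a+\sum_{m\ne\ell}\frac{b_m}{c_m-c_\ell}\Big)|u|^2\Big)\,dx,\qquad u\in H^1(\mathbb T^2),\ b_\ell u=0 .
\]
This is a linear problem in which the material resonant at $c_\ell$ is replaced by a perfect conductor.

\begin{proposition}
There is a band gap above $c_\ell$ if and only if there is no $j$ for which $\omega_j(k)\le0<\omega_j(k')$ with some $k,k'\in[-\pi,\pi]^2$.
\end{proposition}

\begin{proof}
By \eqref{sign}, $\mu_{\ell+1,j}(k)$ is continuous in $k$. By Theorem~\ref{thm:minmax}~ii), it equals $c_\ell$ exactly if $\omega_j(k)\le0$. If a $j$ as in the statement exists, the values of $\mu_{\ell+1,j}$ therefore fill a right neighbourhood of $c_\ell$. Otherwise $\kappa:=\kappa_{\ell+1}$ does not depend on $k$. Then $\big(c_\ell,\min_k\mu_{\ell+1,\kappa+1}(k)\big)$ is a non-empty interval without eigenvalues.
\end{proof}

\end{document}
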